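\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator*{\Res}{Res}

\title{Exact Loop Equations and Spectral Curve\\
of the $A_n^{(1)}$ Quiver Matrix Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain one loop equation per node for the $A_n^{(1)}$ quiver matrix model,
for every $n$ and for polynomial potentials whose sum need not vanish.
At finite $N$ and positive integer $\beta$, the Virasoro constraint is
accompanied by $n$ exact bilocal equations. Their planar form is trigonometric
in the resolvents and holds for all $\beta>0$. We express the planar resolvents
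through Abelian integrals on an $(n+1)$-sheeted algebraic curve.
We also prove that polynomial equations cannot replace these. If the sum of
the potentials is not constant, the Virasoro constraint generates all algebraic
relations among the planar resolvents. At finite $N$, for every $\beta>0$,
there is no local higher-spin constraint valid for all potentials.
In particular, the cubic and quartic equations proposed earlier for $n=1,2$
do not hold.
\end{abstract}

\section{Introduction}

The loop equations of a quiver matrix model of finite type come from a
$W$-algebra. There is one for each node, each is polynomial in the resolvents,
and together they give an algebraic curve in the planar limit
\cite{KMMMP,K92,DV}. Their finite $N$ form is known explicitly for the $A$ and
$D$ series \cite{CKR}. Affine quivers have been studied as height models on
random surfaces \cite{K92,K95}, and in gauge theory, where the potentials obey
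$\sum_i W_i=0$ \cite{DV,CT}. Itoyama and Oota \cite{IO} considered the
$\beta$-deformed $A_n^{(1)}$ model without this restriction. They derived its
Virasoro constraint, and proposed a cubic planar equation for $n=1$ and cubic
and quartic ones for $n=2$. Here we find the higher loop equations of the
unrestricted model for all $n$, both at finite $N$ and in the planar limit.
They are not polynomial, and we prove that they cannot be.

Several of our tools have precedents. Cancellation of poles against screening
charges underlies the free field derivation of loop equations \cite{K99,CKR}
and the $qq$-characters \cite{Nek,KP}. The large $N$ theory of several species
of eigenvalues is developed in \cite{BEO,BGK}. The reflection group of the
saddle point equations was used in \cite{BEW,BGG} to construct spectral curves,
following work on the $O(n)$ model such as \cite{EK}. Our result on local
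constraints has a classical counterpart for affine opers \cite{LVY}.

Section two fixes the model and the notation. In section three we give the
finite $N$ equations. In section four we give the planar equations and the
algebraic curve, with an explicit formula for the case of one cut per node.
In section five we show that there are no higher polynomial constraints, and we
identify the term omitted in \cite{IO}. Appendices A, B and C contain the
derivations for sections three, four and five respectively.

The finite $N$ equations of section three require $\beta$ to be a positive
integer, which includes the undeformed model $\beta=1$. We have not found their
analogue for other $\beta$. The planar equations and the results of section
five hold for every $\beta>0$.

\section{$A_n^{(1)}$ model and the affine Weyl group}

Let $n\ge1$, let node indices be taken modulo $n+1$, and put
$\hbar=\sqrt\beta\,g_s>0$. The model of \cite{IO} has the weight
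\be\label{weight}
\ex^{-S}=\prod_{i=0}^n\Bigl[\,
\prod_{I<J}|\lambda^{(i)}_I-\lambda^{(i)}_J|^{2\beta}
\prod_{I,J}|\lambda^{(i)}_I-\lambda^{(i+1)}_J|^{-\beta}
\prod_I \ex^{\beta W_i(\lambda^{(i)}_I)/\hbar}\Bigr].
\ee
The $W_i$ are real polynomials. To have a convergent integral, we let the
$N^{(i)}$ eigenvalues of species $i$ range over a compact real interval
$\Gamma_i=[l_i,r_i]$, the intervals being pairwise disjoint. We call their ends
\emph{walls}. Boundary terms in the Schwinger-Dyson equations are poles at the
walls, and we always allow them. Normalized averages are written $\av{\cdots}$.
Let
\be
P_i(z)=\prod_I (z-\lambda_I^{(i)}),\qquad
\widehat\omega_i=\hbar\,\frac{P_i'}{P_i},\qquad
W=\sum_{i=0}^n W_i,\qquad w=W'.
\ee

Define polynomials $V_j$, $j\in\Z$, by $V_j-V_{j+1}=W_j$ and
$V_0+\dots+V_n=0$. Then $V_{j+n+1}=V_j-W$. For variables
$\omega_0,\dots,\omega_n$ let
\be\label{xa}
x_j=\omega_j-\omega_{j-1}+V_j',\qquad
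a_i=x_i-x_{i+1}=W_i'+2\omega_i-\omega_{i-1}-\omega_{i+1}.
\ee
Thus $x_0+\dots+x_n=0$ and $x_{j+n+1}=x_j-w$. Summation by parts gives two
forms of the Virasoro polynomial:
\be\label{T}
T=\sum_{i=0}^n\bigl(\omega_i^2-\omega_i\omega_{i+1}+W_i'\omega_i\bigr)
=\frac12\sum_{j=0}^n\bigl(x_j^2-V_j'^{\,2}\bigr)+w\,\omega_n .
\ee
Where $w\ne0$, we may therefore use $(x_1,\dots,x_n,T)$ as polynomial
coordinates in place of the $\omega_i$.

Let $s_i$ replace $\omega_i$ by $\omega_i-a_i$ and fix the other $\omega_k$.
It reverses the sign of $a_i$. It fixes $T$, because $T-a_i^2/4$ does not
contain $\omega_i$. The reflections $s_0,\dots,s_{n-1}$ generate the
permutations of $x_0,\dots,x_n$, while $s_n$ sends $(x_0,x_n)$ to
$(x_n+w,\,x_0-w)$. Hence the group generated by all the $s_i$ contains the
translations
\be\label{transl}
x\to x+w\gamma,\qquad T\to T,\qquad
\gamma\in\Z^{n+1},\quad \textstyle\sum_j\gamma_j=0 .
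\ee

\section{Finite $N$ loop equations}

In this section $\beta$ is a positive integer. For two points $z_1,z_2$ let
\be\label{Y}
Y_j=\ex^{\beta(V_j(z_2)-V_j(z_1))/\hbar}
\left[\frac{P_j(z_2)\,P_{j-1}(z_1)}{P_j(z_1)\,P_{j-1}(z_2)}\right]^{\beta},
\qquad
D=\prod_{k=0}^n\bigl[P_k(z_1)P_k(z_2)\bigr]^{\beta-1}.
\ee
Equivalently, $Y_j=\exp\bigl(\frac\beta\hbar\int_{z_1}^{z_2}\widehat x_j\,dz\bigr)$,
where $\widehat x_j$ is \eqref{xa} evaluated on $\widehat\omega$.
The $\widehat x_j$ are not periodic in $j$. The $Y_j$, however, satisfy
$Y_{j+n+1}=Y_j$ on the set
\be\label{curveC}
\mathcal C=\Bigl\{(z_1,z_2):\
W(z_2)-W(z_1)\in\frac{2\pi\ii\hbar}{\beta}\,\Z\Bigr\}.
\ee
Consider the generating function
\be\label{G}
G(\zeta;z_1,z_2)=\Bigl\langle D\prod_{j=0}^n(\zeta-Y_j)\Bigr\rangle .
\ee

A loop equation states that a certain average has no cut, although its separate
terms do. Fix a node $i$, and let $\Omega_i$ be the union of the two open
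half-planes and the interior of $\Gamma_i$. Our first result is the following.

\medskip\noindent
\emph{The function $G$ continues from the region
$\mathrm{Im}\,z_1,\mathrm{Im}\,z_2>0$ to a holomorphic function $G_+$ on
$\Omega_i\times\Omega_i$, and from the region
$\mathrm{Im}\,z_1,\mathrm{Im}\,z_2<0$ to a holomorphic function $G_-$ on the
same domain. For every $n$, every node $i$, all $N^{(k)}$ and all potentials,}
\be\label{main}
G_+(\zeta;z_1,z_2)=G_-(\zeta;z_1,z_2)\qquad\text{for }
(z_1,z_2)\in\mathcal C\cap(\Omega_i\times\Omega_i).
\ee

\medskip
The derivation is in appendix A. It applies equally to complex contours, in any
domain swept out by deforming one contour without meeting the others.
Since $Y_0\cdots Y_n=1$, the coefficients of $\zeta,\dots,\zeta^n$ in
\eqref{main} are $n$ equations. With the Virasoro constraint of \cite{IO} there
are $n+1$, one for each resolvent.

The simplest example shows why $\mathcal C$ is needed. Take $n=\beta=1$,
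$W_0=0$, $N^{(0)}=0$ and $N^{(1)}=1$. Then
\be
\av{Y_0+Y_1}=2+(z_2-z_1)\av{\frac1{z_1-\lambda}-\frac1{z_2-\lambda}},
\ee
and the two continuations differ by a constant times
$(z_2-z_1)(\ex^{W(z_1)/\hbar}-\ex^{W(z_2)/\hbar})$.

If $w$ is a nonzero constant, \eqref{main} is a difference equation. With
$c=2\pi\ii\hbar/(\beta w)$, it says that $G(\zeta;z,z+c)$ extends
holomorphically from large $|z|$ to the whole plane, apart from segments of
length $|c|$ attached to the walls. If $w\equiv0$, then $\mathcal C=\C^2$ and we
may expand in $z_2-z_1$. At $\beta=1$ the $Y_j$ are the usual fermion bilinears
\cite{K99}, and this expansion gives polynomial equations of the kind found in
\cite{CKR}. For $w\not\equiv0$ the points are not independent, and no such
expansion is available.

\section{Planar loop equations and the spectral curve}

Let $\beta>0$ be arbitrary, and let $\hbar\to0$ with $\hbar N^{(i)}\to S_i>0$.
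Write $N=\sum_iN^{(i)}$. The energy of measures $\mu_i$ of mass $S_i$ on
$\Gamma_i$ is
\be\label{energy}
E=\frac12\sum_{i=0}^n \mathcal I(\mu_i-\mu_{i+1})-\sum_{i=0}^n\int W_i\,d\mu_i,
\qquad
\mathcal I(\nu)=-\iint\log|x-y|\,d\nu(x)\,d\nu(y).
\ee
The form $\mathcal I$ is positive definite on measures of zero mass, and
$\mu_i-\mu_{i+1}$ determines $\mu_i$ because the intervals are disjoint.
So $E$ is strictly convex and has a unique minimizer.

We use the large deviation principle of \cite[Theorem 2.1]{BGK}. It covers
particles on disjoint compact intervals with fixed filling fractions, repulsion
$|\lambda-\lambda'|^{2\beta}$, any additional continuous pair interaction, and a
unique minimizer of the energy. The weight \eqref{weight} is of this kind.
The principle implies that the measures $\hbar\sum_I\delta_{\lambda_I^{(i)}}$
leave a given neighbourhood of the minimizer with probability at most
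$\ex^{-cN^2}$, $c>0$, for large $N$. This remains true if the weight is
multiplied by a positive factor $\ex^{o(N^2)}$. From now on
$\omega_i(z)=\int d\mu_i(x)/(z-x)$ denotes the resolvent of the minimizer.

All planar results follow from the reflection property, derived in appendix
B.1. The function $a_i^2$ is meromorphic near $\Gamma_i$, with at most simple
poles at the walls. The support of $\mu_i$ is a finite nonempty union of
intervals, called cuts, and
\be\label{refl}
\text{continuation through a cut of species $i$ sends $\omega$ to $s_i\omega$.}
\ee
An end of a cut is \emph{hard} if $a_i^2$ has a pole there, and \emph{soft}
otherwise. The planar Virasoro constraint is
\be\label{Vir}
T(\omega(z))=F(z),
\ee
where $F$ is rational, with at most simple poles at the hard ends.

Assume $w\not\equiv0$. The other $n$ planar loop equations are
\be\label{trig}
\prod_{j=0}^n\Bigl(\zeta-\ex^{2\pi\ii\,x_j(z)/w(z)}\Bigr)
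=\zeta^{n+1}+\sum_{k=1}^n H_k(z)\,\zeta^{k}+(-1)^{n+1},
\ee
\emph{where the $H_k$ are single-valued and holomorphic on $\C$ except at the
zeros of $w$ and the hard ends.} The coefficients on the left are functionally
independent functions of $x_1,\dots,x_n$. For integer $\beta$ the left side is
the limit of $G/\av D$ along $\mathcal C$ (appendix B.4), so \eqref{main} is
the finite $N$ form of \eqref{trig}.

The $H_k$ may have essential singularities. An equation with finitely many
parameters is obtained from the Wronskians
\be
y_j=w\,x_j'-w'\,x_j ,
\ee
which are also periodic in $j$. Let $B$ be the total number of cuts, let
$p=\max_i\deg W_i'$, and let
$\Delta(z)=\prod_{e\ \rm soft}(z-e)\prod_{e\ \rm hard}(z-e)^3$. Then
\be\label{alg}
\Delta(z)\prod_{j=0}^n\bigl(y-y_j(z)\bigr)
=\Delta(z)\,y^{n+1}+\sum_{k=2}^{n+1}Q_k(z)\,y^{n+1-k},
\ee
\emph{where $Q_k$ is a polynomial of degree at most $\deg\Delta+k(2p-2)$.
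The right side is irreducible over $\C(z)$ and defines a curve of genus $B-n$.
On this curve the differential $y\,dz/w^2$ has no residues and has integer
periods.}

Since $y_j/w^2=(x_j/w)'$, the resolvents are recovered from the Abelian
integrals
\be\label{abel}
\omega_j(z)-\omega_{j-1}(z)
=w(z)\int_\infty^z\frac{y_j-wV_j''+w'V_j'}{w^2}\,dz ,
\ee
together with \eqref{T} and \eqref{Vir}, which give $\omega_n$.

Finally, suppose that each species has one cut and that all ends are soft.
The curve is then a torus for every $n$. Glue sheet $j$ to sheet $j+1$ along the
cut of species $j$, for all $j\in\Z$. This gives a cylinder $s\in\C/\Z$ covering
the torus. On it $z(s)$ is an elliptic function, with a simple pole $\sigma_j$
on sheet $j$, and the $x_j$ join into one function $x(s)$. We find
\be\label{ell}
\frac{dx}{ds}=-\sum_{j\in\Z}\ \Res_{t=\sigma_j}\
\frac{\pi^2\,V_j'(z(t))}{\sin^2\pi(s-t)}\,dt .
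\ee
The constant of integration is fixed by $x_0-V_0'\to0$ at $z=\infty$. This
expresses the $x_j$ through the potentials and the ends of the cuts.
Equations \eqref{Vir}, \eqref{trig}, \eqref{alg} and \eqref{ell} are derived in
appendix B.

\section{Absence of higher polynomial constraints}

We begin with the planar limit. \emph{If $w\not\equiv0$, then for every $n$ and
every choice of intervals, potentials and masses $S_i>0$,}
\be\label{ideal}
\bigl\{K\in\C(z)[\omega_0,\dots,\omega_n]:\ K(z,\omega(z))\equiv0\bigr\}
=\bigl(T-F(z)\bigr).
\ee
Indeed, by \eqref{refl} the ideal on the left is stable under every $s_i$, and
hence under the translations \eqref{transl}. Modulo $T-F$, an element of it is a
polynomial $K(z,x)$ on the hyperplane $\sum_jx_j=0$. This polynomial vanishes at
$x(z)+w(z)\gamma$ for all $\gamma$. A polynomial vanishing on a shifted lattice
of full rank is zero, which proves \eqref{ideal}. The argument uses only
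\eqref{refl} and \eqref{Vir}, so it applies to any choice of contours for which
these hold.

For $n=2$, set $\omega_j=1+t\,\ex^{2\pi\ii j/3}$. The quadratic part of $T$
vanishes on this line. The parts of highest degree in $\omega$ of the equations
(5.5) and (5.6) of \cite{IO} equal $9t^3$ and $81t^3$ there.\footnote{We read
the factor $\omega_1+\omega_2+\omega_2$ in (5.6) of \cite{IO} as
$\omega_0+\omega_1+\omega_2$.} So neither equation lies in the ideal
\eqref{ideal}, whatever rational functions are used for its lower coefficients.

For $n=1$, the variable $x$ of the cubic equation (3.25) of \cite{IO} is
$x_0-w/4$, which is transcendental over $\C(z)$ by \eqref{ideal}. If instead
$w\equiv0$, then $x^2$ is rational by \eqref{Vir} and $x$ has a cut. So $x^3$
cannot be rational, as (3.31) of \cite{IO} would require. In appendix B.5 we
show that in the ``$\alpha$ model'' of \cite{IO} with $0<\alpha<2$, a cubic
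equation for $x$ can hold only at the $A_2$ point $\alpha=1$.

The discrepancy comes from a sum that occurs in (3.15) and (4.12) of \cite{IO}
and is omitted in the planar equations (3.19) and (B.10) there. For real
$z>r_i$, keeping only nearest neighbours and using the convexity of $t^{-2}$,
every configuration satisfies
\be\label{anom}
\hbar^3\sum_{I\ne J}\frac{1}{z-\lambda_I^{(i)}}\,
\frac1{(\lambda_I^{(i)}-\lambda_J^{(i)})^2}
\ \ge\ \frac{2\hbar^3(N^{(i)}-1)^3}{(z-l_i)(r_i-l_i)^2}.
\ee
The right side has a positive planar limit, so the sum is not subleading.
At $\alpha=1$ its coefficient in (3.14) of \cite{IO} vanishes.

We now return to finite $N$ and allow derivatives of the resolvents.
Fix $\beta>0$ and $\hbar$. Let $L$ be a polynomial in the symbols $\omega_i$,
$v_i$ and their $z$-derivatives, each of which is given degree one. We call $L$
a \emph{local constraint} if, on substituting $\omega_i=\widehat\omega_i(z)$ and
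$v_i=W_i'(z)$, the average $\av L$ extends holomorphically through the interior
of every $\Gamma_i$, for all intervals, all potentials and all $N^{(i)}$.
The Virasoro constraint $T+\hbar(1-\beta^{-1})\sum_i\omega_i'$ is an example.
\emph{For every $n\ge1$ and every $\beta>0$, the part $L_d$ of highest degree
$d$ of any local constraint satisfies}
\be\label{nogo}
L_d\in\C\bigl[\,\partial^mT,\ \partial^m v_i\ :\ m\ge0,\ 0\le i\le n\,\bigr].
\ee
Thus there is no analogue of the higher-spin generators of the finite type
models. The derivation is in appendix C.

\appendix

\section{Derivation of \eqref{main}}

As $\beta$ is an integer and the intervals are disjoint, we may drop the
absolute values in \eqref{weight} at the cost of an overall sign. The integrand
of \eqref{G} is then meromorphic in each eigenvalue of species $i$. Its only
possible poles in $\Omega_i$ are at $z_1$ and $z_2$.

Let $\Gamma^+$ and $\Gamma^-$ be circular arcs from $l_i$ to $r_i$ in the upper
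and the lower half-plane. If $z_1,z_2$ lie in the upper half-plane, we may move
all eigenvalues of species $i$ to $\Gamma^-$. The resulting integral is also
holomorphic for $z_1,z_2$ between the two arcs. The regions between such arcs
exhaust $\Omega_i$, so this defines $G_+$. In the same way $G_-$ is the integral
over $\Gamma^+$.

Let $(z_1,z_2)\in\mathcal C$ lie between the arcs. We move the eigenvalues from
$\Gamma^-$ to $\Gamma^+$ one at a time. It suffices to show that the residues of
the integrand in one eigenvalue $\lambda$ sum to zero, all the others being
fixed. If $z_1=z_2$ there is no pole, so let $z_1\ne z_2$.

On $\mathcal C$ the $Y_j$ are periodic, so the product in \eqref{G} may be taken
over $j=i,\dots,i+n$. Of these $Y_j$, only $Y_i$ and $Y_{i+1}$ contain
$\lambda$. Let a tilde denote a quantity with $\lambda$ removed. Then
\be
Y_i=\widetilde Y_i\Bigl(\frac{z_2-\lambda}{z_1-\lambda}\Bigr)^{\beta},\quad
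Y_{i+1}=\widetilde Y_{i+1}\Bigl(\frac{z_1-\lambda}{z_2-\lambda}\Bigr)^{\beta},\quad
D=\widetilde D\,[(z_1-\lambda)(z_2-\lambda)]^{\beta-1}.
\ee
The weight depends on $\lambda$ through the factor
\be
\Phi(\lambda)=\ex^{\beta W_i(\lambda)/\hbar}\,
\frac{\widetilde P_i(\lambda)^{2\beta}}{[P_{i-1}(\lambda)P_{i+1}(\lambda)]^{\beta}} .
\ee
From \eqref{Y} and $V_i-V_{i+1}=W_i$ we obtain
\be\label{ratio}
\widetilde Y_i\,\Phi(z_1)=\widetilde Y_{i+1}\,\Phi(z_2).
\ee
These formulas also hold for $n=1$, where $P_{i-1}=P_{i+1}$.

In $(\zeta-Y_i)(\zeta-Y_{i+1})$ the terms $\zeta^2$ and $Y_iY_{i+1}$ do not
depend on $\lambda$. They give no pole, since $D$ is a polynomial. The remaining
term of the integrand is a $\lambda$-independent multiple of
\be
\Phi(\lambda)\left[\widetilde Y_i\,\frac{(z_2-\lambda)^{2\beta-1}}{z_1-\lambda}
+\widetilde Y_{i+1}\,\frac{(z_1-\lambda)^{2\beta-1}}{z_2-\lambda}\right].
\ee
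Because $2\beta-1$ is odd, the sum of its two residues is
\be
(z_2-z_1)^{2\beta-1}
\bigl[\widetilde Y_{i+1}\Phi(z_2)-\widetilde Y_i\,\Phi(z_1)\bigr],
\ee
which vanishes by \eqref{ratio}. This proves \eqref{main}.

\section{Derivations of the planar equations}

\subsection{The reflection property \eqref{refl}}

The function $U_i=W_i'-\omega_{i-1}-\omega_{i+1}$ is holomorphic near
$\Gamma_i$. Moving $\mu_i$ along a smooth vector field $\xi$ that vanishes at
the walls, we get from the minimality of \eqref{energy}
\be
\iint\frac{\xi(x)-\xi(y)}{x-y}\,d\mu_i(x)\,d\mu_i(y)+\int U_i\,\xi\,d\mu_i=0 .
\ee
By linearity $\xi$ may be complex. Take $\xi(x)=\kappa(x)/(z-x)$ with
$\kappa(x)=(x-l_i)(x-r_i)$. This gives
\be
\kappa(z)\bigl(\omega_i^2+U_i\omega_i\bigr)(z)
=S_i^2+\int\frac{\kappa(z)U_i(z)-\kappa(x)U_i(x)}{z-x}\,d\mu_i(x).
\ee
The right side is holomorphic near $\Gamma_i$. Hence so is $\kappa a_i^2$,
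since $a_i=2\omega_i+U_i$.

The function $a_i^2$ is real on the real axis. It is not identically zero,
because $S_i>0$, so it has finitely many zeros on $\Gamma_i$. The boundary
values $a_i(x\pm\ii0)$ are complex conjugate. They are therefore equal where
$a_i^2>0$ and opposite where $a_i^2<0$. At each remaining point $e$ we have
$a_i=O(|z-e|^{-1/2})$, so $\mu_i$ has no atom. The support of $\mu_i$ is thus
the closure of $\{a_i^2<0\}$. Across it $a_i$ changes sign, while the $\omega_k$
with $k\ne i$ are holomorphic. This is \eqref{refl}. The ends of the cuts are
the poles and the zeros of odd order of $a_i^2$.

\subsection{The equations \eqref{Vir}, \eqref{trig}, \eqref{alg}}

Near $\Gamma_i$ the function $T-a_i^2/4$ is holomorphic. Since $T$ grows
polynomially at infinity, \eqref{Vir} follows.

The factors in \eqref{trig} and \eqref{alg} are periodic in $j$, so near
$\Gamma_i$ we may let $j$ run over $i,\dots,i+n$. The functions
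$x_{i+2},\dots,x_{i+n}$ and $b=x_i+x_{i+1}$ do not contain $\omega_i$ and are
holomorphic there. The factors $j=i,i+1$ of \eqref{trig} multiply to
\be
\zeta^2-2\zeta\,\ex^{\pi\ii b/w}\cos(\pi a_i/w)+\ex^{2\pi\ii b/w}.
\ee
This is an entire function of $a_i^2$, which proves \eqref{trig}.

For \eqref{alg}, the sum $y_i+y_{i+1}=wb'-w'b$ is holomorphic near $\Gamma_i$,
and
\be
(y_i-y_{i+1})^2=\frac{\bigl(w\,(a_i^2)'-2w'a_i^2\bigr)^2}{4a_i^2}.
\ee
This has at most a simple pole at a simple zero of $a_i^2$, no pole at a
multiple zero, and at most a triple pole at a pole of $a_i^2$. So the
coefficients in \eqref{alg} are entire. At infinity $y_j=O(z^{2p-2})$, and
$\sum_jy_j=0$. This gives the stated form and degrees.

By \eqref{refl}, continuation realizes every permutation of $y_0,\dots,y_n$.
Also $y_0\ne y_1$, since $a_0/w$ has a cut and is not constant. So the $y_j$ are
distinct and the polynomial is irreducible. The covering has $n+1$ sheets and
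$2B$ simple branch points, so its genus is $B-n$ by the Riemann-Hurwitz formula.
Locally $y\,dz/w^2=d(x/w)$ with $x$ meromorphic, so there are no residues.
Along a closed path on the curve, $x_j$ returns as $x_{j+m(n+1)}=x_j-mw$ for
some $m\in\Z$, so the periods are integers.

\subsection{The formula \eqref{ell}}

The function $x(s)$ has poles only at the $\sigma_j$, and $x-V_j'(z)$ is regular
at $\sigma_j$. The coefficients of $V_j$ grow linearly in $j$, whereas the
kernel in \eqref{ell} decays exponentially along the cylinder. So the series
converges and has the same principal parts as $dx/ds$. Away from the poles, both
sides grow at most linearly along the cylinder. Their difference is therefore
constant. The constant is zero, because both sides have zero integral around the
cylinder.

\subsection{The planar limit of \eqref{G}}

Let $z$ be real and outside the intervals, with $w(z)\neq0$. For small $\hbar$
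there is $\eta=\pi\hbar/(\beta w(z))+O(\hbar^3)$ with
$\mathrm{Im}\,W(z+\ii\eta)=\pi\hbar/\beta$. Then
$(z_1,z_2)=(z-\ii\eta,z+\ii\eta)$ lies on $\mathcal C$. Uniformly in the
eigenvalues,
\be
Y_j=\ex^{2\pi\ii\,\widehat x_j(z)/w(z)}+o(1),\qquad D>0,\qquad \log D=O(N).
\ee
Multiplying the weight by $D$ thus does not change the limiting measures.
Hence $G/\av D$ tends to the left side of \eqref{trig}.

\subsection{The ``$\alpha$ model''}

This model has two species with mutual interaction
$|\lambda^{(0)}_I-\lambda^{(1)}_J|^{-\alpha\beta}$. For $0<\alpha<2$ its energy
is strictly convex, and B.1 applies with
$a_0=W_0'+2\omega_0-\alpha\omega_1$ and $a_1=W_1'+2\omega_1-\alpha\omega_0$.
The variable of \cite{IO} is $x=(a_0-a_1)/(\alpha+2)$, and the reflections are
\be
s_0:(a_0,a_1)\to(-a_0,\,a_1+\alpha a_0),\qquad
s_1:(a_0,a_1)\to(a_0+\alpha a_1,\,-a_1).
\ee
Applying them to a relation $c_0a_0+c_1a_1=0$ with constant $c_0,c_1$ gives
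$2c_0=\alpha c_1$ and $2c_1=\alpha c_0$. So $a_0$ and $a_1$ are linearly
independent.

If $x$ satisfies a cubic equation over $\C(z)$, it has at most three
continuations, so $(s_0s_1)^kx=x$ for some $k\in\{1,2,3\}$. The matrix $s_0s_1$
then has a $k$-th root of unity as an eigenvalue. Its determinant is $1$ and its
trace is $\alpha^2-2$. Hence $\alpha^2-2\in\{2,-2,-1\}$, which leaves only
$\alpha=1$.

\section{Derivation of \eqref{nogo}}

\subsection{Passage to the planar limit}

Choose disjoint closed discs centred on the real axis, the $k$-th containing
$\Gamma_k$ in its interior. Let the $W_i$ be holomorphic near their union and
real on the real axis. By Runge's theorem there are real polynomials
$W_i^{[t]}$ tending to $W_i$ uniformly on the discs as $t\to\infty$. Apply the
definition of a local constraint to the potentials $tW_i^{[t]}$ with
$N^{(i)}=\lfloor tS_i/\hbar\rfloor$. This is a planar limit with $\hbar/t$ in
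place of $\hbar$. At non-real points inside the discs,
$f_t=t^{-d}\av L$ therefore tends to $L_d$ evaluated on the planar resolvents.

Let $[c-r,c+r]$ lie in the interior of $\Gamma_i$. Then $f_t$ is holomorphic on
$|z-c|\le r$, and $|f_t|\le C|\mathrm{Im}\,z|^{-M}$ there, with $C$ and $M$
independent of $t$. On the boundary circle
$|(z-c)^2-r^2|=2r|\mathrm{Im}\,z|$. By the maximum principle,
$((z-c)^2-r^2)^Mf_t$ is bounded uniformly in $t$. By Montel's theorem, the
planar value of $L_d$ is holomorphic through the interior of $\Gamma_i$.

\subsection{Behaviour at a soft end}

Choose $[\tilde e_k,e_k]$ in the interior of $\Gamma_k$, and let
$R_k=\sqrt{(z-\tilde e_k)(z-e_k)}\sim z$. Let $q_k$ be a real polynomial that is
positive on $\Gamma_k$, and let $[\,\cdot\,]_+$ denote the polynomial part at
infinity. Put
\be
\omega_k=[q_kR_k]_+-q_kR_k,\qquad
W_k'=\omega_{k-1}+\omega_{k+1}-2[q_kR_k]_+\quad\text{on the $k$-th disc}.
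\ee
On the other discs let $W_k'$ be arbitrary real polynomials. Then $\omega_k$ is
the resolvent of the positive density $q_k|R_k|/\pi$ on $[\tilde e_k,e_k]$, and
$a_k=-2q_kR_k$. The derivative of the effective potential
$\delta E/\delta\mu_k$ is $-\mathrm{Re}\,a_k$. So this potential is constant on
the cut and larger on the rest of $\Gamma_k$. By convexity, these densities
minimize \eqref{energy} for their masses.

Fix $i$, and write $e=e_i$ and $a_i=(z-e)^{1/2}g(z)$. The Taylor coefficients at
$e$ of $g$, of all the $v_k=W_k'$, and of the $\omega_k$ with $k\ne i$ depend
linearly on the chosen polynomials. We claim that, if positivity of the $q_k$ is
ignored, any finite number of them can be prescribed.

For $v_k$ with $k\ne i$ this is clear. For $\omega_k$ it holds because the
functionals $q_k\mapsto\int q_k|R_k|(e-x)^{-m-1}dx$ are linearly independent.
For $g$ and $v_i$ we need the Taylor coefficients of $q_i$ and $[q_iR_i]_+$ at
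$e$ to be independent. A linear relation among them reads
$\oint q_i\,(\rho_1+\rho_2R_i)\,dz=0$ for all $q_i$, on a large circle. Here
$\rho_1,\rho_2$ are polynomials in $1/(z-e)$ without constant term. Then
$\rho_1+\rho_2R_i$ is a polynomial in $z$, which forces $\rho_2=\rho_1=0$.
This proves the claim.

Expand $L_d$ in powers of $(z-e)^{1/2}$. Each coefficient is a polynomial in
finitely many of these Taylor coefficients. By C.1, the coefficients of the
negative and of the odd powers vanish when the $q_k$ are positive. Positivity is
an open condition in each bounded degree, so by the claim they vanish
identically. We conclude that, at any point $e\in\C$,
\be\label{edge}
\begin{gathered}
\text{$L_d$ is holomorphic at $e$ whenever $a_i=(z-e)^{1/2}g$}\\
\text{and $g$, all $v_k$, and all $\omega_k$ with $k\neq i$ are holomorphic at $e$.}
\end{gathered}
\ee

Now take these functions to be polynomials. At a point other than $e$, their
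derivatives up to any given order are arbitrary. The single-valuedness in
\eqref{edge} therefore shows that the polynomial $L_d$ is unchanged under
$a_i\to-a_i$. In other words, $L_d$ is invariant under every $s_i$.

\subsection{Elimination of the $x_j$}

Allow division by $w=\sum_iv_i$, and let $u_j=x_j/w$. By \eqref{T}, $L_d$ is a
polynomial in $1/w$ and in $v_k$, $T$, $u_1,\dots,u_n$ and their derivatives.
The translations \eqref{transl} shift $u$ by $\gamma$ and fix all the other
variables, including the derivatives of $u$. So $L_d$ does not contain the
undifferentiated $u$.

Fix $i\le n-1$. As coordinates on the space of $u$, take $f=u_i-u_{i+1}=a_i/w$
and a basis $u_\perp$ of the $s_i$-invariant linear forms. Substitute
holomorphic functions for $v_k$, $T$ and $u_\perp$ near a point $e$, with
$w(e)\ne0$. If $f^2$ is holomorphic, then so is $\omega_n$, by \eqref{T}.
So is $\omega_k=\omega_n+\sum_{j=0}^k(x_j-V_j')$ for $k\ne i$, because this sum
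contains both or neither of $x_i$ and $x_{i+1}$.

Let $f_0$ be holomorphic with a simple zero at $e$, and put
$f=(f_0^2+\eta)^{1/2}$. For small $\eta\ne0$, the zeros of $f^2$ in a small
fixed disc around $e$ are simple. By \eqref{edge}, $L_d$ is holomorphic in this
disc. On the boundary circle it depends holomorphically on $\eta$. By Cauchy's
formula, its $\eta$-derivative at $\eta=0$,
\be\label{var}
\frac12\sum_{m\ge1}\partial_z^m\Bigl(\frac1{f_0}\Bigr)\,
\frac{\partial L_d}{\partial f^{(m)}}\bigg|_{f=f_0},
\ee
is holomorphic at $e$.

Suppose that $f^{(M)}$, $M\geq1$, is the highest derivative of $f$ occurring in
$L_d$. The pole of order $M+1$ in \eqref{var} comes from the term $m=M$ alone.
Hence $\partial L_d/\partial f^{(M)}$ vanishes whenever $f=0$, $f'\ne0$ and
$w\neq0$. It does not depend on the undifferentiated $f$, so it vanishes
identically, which is a contradiction. Thus, at each order of derivative, $L_d$
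is constant along the $i$-th root direction in $u$. The directions
$i=0,\dots,n-1$ span the space of $u$, so $L_d$ contains no $u$ at all.

It remains to remove the denominators. Let $M\ge0$ be minimal such that
$w^ML_d$ belongs to the ring in \eqref{nogo}. If $M>0$, setting the
undifferentiated symbol $w$ to zero gives a nontrivial polynomial relation among
$T,\partial T,\dots$, with coefficients depending only on the $v_k$ and their
derivatives. But $T$ depends on $\omega_0$, and for $m\ge1$ the highest
derivative of $\omega_0$ enters $\partial^mT$ through the nonzero term
$a_0\,\partial^m\omega_0$. So there is no such relation. Hence $M=0$, and
\eqref{nogo} follows.

\end{document}
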